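\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\ssp}{\mathcal{C}\mathrm{Sp}}
\newcommand{\srb}{\mathcal{C}\mathrm{RB}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Splittings and Rota-Baxter operators]{A short proof of the correspondence between splittings of operads and Rota-Baxter operators}
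\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of the theorem of Pei, Bai and Guo that Rota-Baxter operators and relative Rota-Baxter operators split the operations of an arbitrary operad, and that every algebra over the arity-splitting or the power-splitting comes from a relative Rota-Baxter operator. The empty set is admitted as an index of split operations. The Rota-Baxter identity and the definition of the induced operations then become one condition on a pair of linear maps, and this condition passes from generators to trees. Three choices of the pair give the three parts of the theorem. The splitting property follows because the diagonal of the double is a subalgebra. Finally, for every configuration, the algebras that come from relative Rota-Baxter operators are characterized.
\end{abstract}

\subjclass[2020]{18M60, 17B38, 17A30}

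\keywords{Operad, splitting, dendriform algebra, Rota-Baxter operator, relative Rota-Baxter operator}

\maketitle

\tableofcontents

\section{Introduction}

The dendriform algebras of Loday~\cite{Lo} and the tridendriform algebras of Loday and Ronco~\cite{LR} break an associative product into two and three pieces. Aguiar~\cite{Ag} and Ebrahimi-Fard~\cite{E} found that a Rota-Baxter operator produces such pieces. By the work of Uchino~\cite{Uc} and of Bai, Guo and Ni~\cite{BGN}, relative Rota-Baxter operators produce all of them. Splittings of binary operads, and their link with Rota-Baxter operators, are due to Bai, Bellier, Guo and Ni~\cite{BBGN}.

Pei, Bai and Guo~\cite{PBG} attached a splitting $\ssp(\calp)$ to an operad $\calp$ with generators of any arities and to a pattern $\calc$, called a configuration. Their main result is a correspondence in three parts. First, a $\calc$-Rota-Baxter operator on a $\calp$-algebra induces a $\ssp(\calp)$-algebra, and does so through a morphism of operads~\cite[Theorem~5.5]{PBG}. Second, a relative $\calc$-Rota-Baxter operator also induces a $\ssp(\calp)$-algebra~\cite[Theorem~5.11]{PBG}. Third, for the arity-splitting and the power-splitting, every $\ssp(\calp)$-algebra arises in this way~\cite[Theorem~5.12]{PBG}. The last two parts rest on the splitting property: the sums of the split operations satisfy the relations of $\calp$~\cite[Theorem~4.5]{PBG}.

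We derive these four theorems from one lemma whose proof takes a few lines. The pieces $\omega_I$ of a generator $\omega$ are indexed by nonempty sets $I$ of inputs. Give their sum the missing index, and call it $\omega_\emptyset$. For linear maps $f$ and $g$, consider the condition
\[
\omega\big(\text{$g(x_i)$ for $i\in I$,\ \ $f(x_i)$ for $i\notin I$}\big)=
\begin{cases} g(\omega_I(x)), & I\neq\emptyset,\\ f(\omega_\emptyset(x)), & I=\emptyset.\end{cases}
\]
It says that $(f,g)$ is a homomorphism of algebras with two sorts of elements. As for any homomorphism, the condition passes from generators to composite operations. We use it three times.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
$f$ & $g$ & target & Theorem here & Theorem in \cite{PBG}\\ \hline
Rota-Baxter operator & identity & $A$ & \ref{thm:rb} & 5.5\\
relative operator & inclusion & $A\oplus U$ & \ref{thm:rel} & 5.11\\
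first inclusion & second inclusion & $D\oplus D'$ & \ref{thm:split}, \ref{thm:conv} & 4.5, 5.12
\end{tabular}
\end{center}
In the last row, $D\oplus D'$ is the double of a split algebra $D$. Its diagonal is a subalgebra, and this observation replaces the combinatorial proof of the splitting property.

\smallskip

The proof in~\cite{PBG} has five inductions on trees: Lemma~4.2, Proposition~4.3, the two halves of Lemma~5.4, and a claim inside Theorem~5.12. It also lifts relative operators to ordinary ones (see Remark~\ref{rk:lift}). The simplest other treatment we know is that of Gubarev and Kolesnikov~\cite{GK2}, which extends their binary work~\cite{GK1} and covers the arity-splitting and the power-splitting. They redefine these splittings by tensoring with algebras over the operads $\mathit{Perm}$ and $\mathit{ComTrias}$. With that definition the splitting property is immediate (see also~\cite{KS}), and the work moves to the comparison with the double~\cite[\S 3.2]{GK2}. This takes a summation identity for compositions of subsets, proved by induction, and a simultaneous induction for two further formulas. The Rota-Baxter theorem~\cite[\S 3.3]{GK2} is a separate step, through which their definition is matched with that of~\cite{PBG}. Ospel, Panaite and Vanhaecke~\cite{OPV} take the double as the definition, for binary operations. They sum the split relations by an induction and treat Rota-Baxter operators by another computation. The proof below has a single induction, in which no sums occur. It uses no auxiliary operad and no lifted operator, and it applies to all configurations.

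Several ingredients are borrowed. The double appears in~\cite{BGN,GK1,PBG,GK2,OPV}. The formulas that our lemma gives in the first and third rows of the table are proved, separately, in~\cite{PBG}; see also~\cite{GK1,GK2}. That the graph of a relative Rota-Baxter operator is a subalgebra is well known~\cite{Uc}. Our diagonal is the graph of the identity, and it is also the kernel of the Rota-Baxter operator put on the double in~\cite{GK1}. What is offered here is the reduction of all three rows to one statement, and the use of the diagonal to remove the summation arguments.

\smallskip

Section~\ref{sec:def} recalls splittings and proves the lemma. Section~\ref{sec:spl} deduces the splitting property and, as a by-product, functoriality~\cite[Theorem~4.8]{PBG}. Section~\ref{sec:rb} proves the three parts of the correspondence. Only definitions are taken from~\cite{PBG}.

\section{Splittings of trees and operads}
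\label{sec:def}

In this section we set up the definitions of~\cite[\S 2]{PBG} so that every set of leaves, including the empty set, can serve as an index. We then prove the lemma on which the paper rests.

\subsection{Configurations and splittings}

We work over a field $\bfk$ and write $[n]=\{1,\dots,n\}$. Let $V=(V(n))_{n\geq1}$ be an $\BS$-module, whose elements we call generators. The free operad $\calt(V)$ is spanned in arity $n$ by rooted trees with leaves labeled by $[n]$, in which a vertex with $\ell$ inputs is decorated by an element of $V(\ell)$~\cite{LV}. A {\bf $V$-algebra} is an algebra over $\calt(V)$, so it is subject to no relations. Throughout, $\calp=\calt(V)/(R)$, where each element of $R$ has a single arity.

Operads are detected by their algebras:
\begin{equation}
\text{\emph{an element of an operad $\calq$ that acts as zero on all $\calq$-algebras is zero.}}
\tag{F}\label{eq:F}
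\end{equation}
Indeed, $\calq(n)=\calq(n)\otimes_{\BS_n}\bfk[\BS_n]$ is the multilinear part of the free $\calq$-algebra on $n$ generators.

Let $J$ be a set of leaves of a tree. Call an edge {\bf marked} if it lies on the path from a leaf in $J$ to the root. For a vertex $v$ with $\ell$ inputs, let $J\sqcap v\subseteq[\ell]$ be the set of its marked inputs.

\begin{defn}
Let $B_n$ be the set of nonempty subsets of $[n]$, and $A_n$ the set of singletons. A {\bf configuration} is a sequence $\calc=(C_n)_{n\geq1}$ with $C_n\subseteq B_n$ and $C_1=B_1$, such that
\begin{equation}
J\sqcap v\in C_\ell\cup\{\emptyset\}
\label{eq:conf}
\end{equation}
whenever $J\in C_n$ and $v$ is a vertex with $\ell$ inputs in a rooted tree with $n$ leaves. Its {\bf index} is $\sup\{n\mid C_n=B_n\}$. The main examples are $\cala=(A_n)$ and $\calb=(B_n)$.
\end{defn}

Fix a configuration $\calc$. As in~\cite{PBG}, we require each $C_n$ to be $\BS_n$-invariant when dealing with symmetric operads. Put
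\[
\ssp(V)(n)=V(n)\otimes\bigoplus_{I\in C_n}\bfk e_I,\qquad \omega_I:=\omega\otimes e_I,\qquad \sigma(\omega_I):=(\sigma\omega)_{\sigma(I)}\quad(\sigma\in\BS_n).
\]
We extend the notation to the other subsets of $[n]$ by
\begin{equation}
\omega_\emptyset:=\sum_{I\in C_n}\omega_I,\qquad\qquad \omega_I:=0\quad\text{for } I\in B_n\setminus C_n.
\label{eq:ext}
\end{equation}
For a $\ssp(V)$-algebra $D$, let $D_\star$ be the $V$-algebra on the same space in which $\omega$ acts as $\omega_\emptyset$.

\begin{defn}
For a tree $\tau$ and any set $J$ of its leaves, let $\tau_J\in\calt(\ssp(V))$ be the result of replacing the decoration $\omega$ of each vertex $v$ by $\omega_{J\sqcap v}$. This rule is multilinear in the decorations and commutes with reordering the inputs of a vertex, so it defines $t_J$ for all $t\in\calt(V)(n)$ and $J\subseteq[n]$. The {\bf $\calc$-splitting} of $\calp$ is
\[
\ssp(\calp):=\calt(\ssp(V))\big/\big(r_J \mid r\in R \text{ of arity } n,\ J\in C_n\big).
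\]
For $\calc=\cala$ it is the {\bf arity-splitting}, and for $\calc=\calb$ the {\bf power-splitting}.
\end{defn}

Suppose that $\tau=\omega(\tau^1,\dots,\tau^\ell)$, and let $J_i$ be the part of $J$ in the branch $\tau^i$. Then
\begin{equation}
\tau_J=\omega_I\big(\tau^1_{J_1},\dots,\tau^\ell_{J_\ell}\big),\qquad I=\{i\mid J_i\neq\emptyset\}.
\label{eq:rec}
\end{equation}
For $J\in C_n\cup\{\emptyset\}$ this is the rule that defines $\ssp_J(\tau)$ in~\cite[Definitions~2.5 and~2.6]{PBG}. So $\ssp(\calp)$ is the operad defined there.

\subsection{Transport along a pair of maps}

Let $D$ be a $\ssp(V)$-algebra, let $E$ be a $V$-algebra and let $f,g:D\to E$ be linear maps. For $x\in D^n$ and $J\subseteq[n]$, define $x^J\in E^n$ by
\[
(x^J)_i:=\begin{cases} g(x_i), & i\in J,\\ f(x_i), & i\notin J.\end{cases}
\]
Permuting the entries of $x^J$ amounts to permuting the entries of $x$ and the set $J$ together. For this reason the operations that we define below by means of $x^I$ are $\BS$-equivariant.

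\begin{defn}
Let $t\in\calt(V)(n)$ and $J\subseteq[n]$. The pair $(f,g)$ {\bf transports} $(t,J)$ if, for all $x\in D^n$,
\begin{equation}
t(x^J)=\begin{cases} g(t_J(x)), & J\neq\emptyset,\\ f(t_\emptyset(x)), & J=\emptyset.\end{cases}
\label{eq:tr}
\end{equation}
\end{defn}

\begin{lemma}\label{lem:tr}
\begin{enumerate}
\item If $(f,g)$ transports $(\omega,I)$ for all $\ell$, $\omega\in V(\ell)$ and $I\subseteq[\ell]$, then it transports every $(t,J)$.
\item If it does so for $I\in C_\ell\cup\{\emptyset\}$, then it transports every $(t,J)$ with $t\in\calt(V)(n)$ and $J\in C_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By linearity, let $t=\tau$ be a tree. In both cases $(f,g)$ transports $(\omega,J\sqcap v)$ for each vertex $v$ of $\tau$ and its decoration $\omega$; in case (b) this is Eq.~\eqref{eq:conf}. We show that this suffices, by induction on the number of vertices. For the tree without vertices, Eq.~\eqref{eq:tr} is the definition of $x^J$. Otherwise use Eq.~\eqref{eq:rec} to write $\tau_J(x)=\omega_I(y)$, where $y_i$ is the value of $\tau^i_{J_i}$ on its entries of $x$. By induction, the value of $\tau^i$ on its entries of $x^J$ is $g(y_i)$ if $i\in I$ and $f(y_i)$ if $i\notin I$. Hence $\tau(x^J)=\omega(y^I)$. The hypothesis at the root now gives Eq.~\eqref{eq:tr}, since $I$ is empty exactly when $J$ is.
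\end{proof}

\begin{exam}
For a binary product $\omega$, write $\prec$, $\succ$, $\cdot$ and $\star$ for $\omega_{\{1\}}$, $\omega_{\{2\}}$, $\omega_{\{1,2\}}$ and $\omega_\emptyset$. For $\tau=(x_1x_2)x_3$ and $J=\{3\}$, the proof reads
\[
\big(f(x_1)f(x_2)\big)\,g(x_3)=f(x_1\star x_2)\,g(x_3)=g\big((x_1\star x_2)\succ x_3\big).
\]
\end{exam}

\section{The double, the splitting property and functoriality}
\label{sec:spl}

In this section Lemma~\ref{lem:tr} is applied to the two inclusions of a split algebra into its double.

\subsection{The double and its diagonal}

Let $D$ be a $\ssp(V)$-algebra and let $D'=\{a'\mid a\in D\}$ be a second copy of the space $D$. Take $f(a)=a$ and $g(a)=a'$, so that $x^J$ is $x$ with primes in the positions $J$. The {\bf double} of $D$ is the $V$-algebra $\widehat D=D\oplus D'$ defined by
\begin{equation}
\omega(x):=\omega_\emptyset(x),\qquad \omega(x^I):=\omega_I(x)'\quad (I\neq\emptyset).
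\label{eq:dbl}
\end{equation}
This is the hypothesis of Lemma~\ref{lem:tr}(a). So in $\widehat D$ we have, for all $t\in\calt(V)(n)$ and $x\in D^n$,
\begin{equation}
t(x)=t_\emptyset(x),\qquad t(x^J)=t_J(x)'\quad (J\neq\emptyset).
\label{eq:dblt}
\end{equation}

\begin{prop}\label{pp:sum}
For every $t\in\calt(V)(n)$ we have $t_\emptyset=\sum_{J\neq\emptyset}t_J$.
\end{prop}

\begin{proof}
Let $D$ be any $\ssp(V)$-algebra. Multilinearity and Eq.~\eqref{eq:dblt} give
\[
t(x_1+x_1',\dots,x_n+x_n')=t_\emptyset(x)+\Big(\sum_{J\neq\emptyset}t_J(x)\Big)'.
\]
When $t$ is a generator, the right side lies in the diagonal $\{a+a'\mid a\in D\}$ by Eq.~\eqref{eq:ext}. So the diagonal is a subalgebra of $\widehat D$, and the right side lies in it for every $t$. Now apply~\eqref{eq:F}.
\end{proof}

\subsection{The splitting property}

Call $\calc$ {\bf complete for $R$} if $r_J=0$ in $\calt(\ssp(V))$ for every $r\in R$ of arity $n$ and every $J\in B_n\setminus C_n$. The next lemma checks that this one condition covers the various hypotheses made in~\cite{PBG}.

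\begin{lemma}\label{lem:comp}
The configuration $\calc$ is complete for $R$ in the following cases.
\begin{enumerate}
\item It has index $m\leq\infty$, and all relations have arity at most $m$. This includes $\calc=\calb$.
\item It has index $1$, and no $C_n$ is empty. This includes $\calc=\cala$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $C_N=B_N$ and $n<N$, then $C_n=B_n$: apply Eq.~\eqref{eq:conf} to a tree with $N$ leaves and a vertex whose inputs are the leaves $1,\dots,n$. So there is no $J$ to consider.

(b) By invariance, $C_2$ is $A_2$ or $\{[2]\}$. Suppose $C_2=A_2$. If $|J|\geq2$, every tree has a vertex with at least two marked inputs, where two paths from $J$ to the root merge. Applied to a binary tree, this shows that $J\notin C_n$. Hence $\calc=\cala$, as each $C_n$ is nonempty and invariant. Applied to any tree $\tau$, it then shows that $\tau_J=0$.

Suppose $C_2=\{[2]\}$. If $\emptyset\neq J\neq[n]$, every tree has a vertex with both a marked and an unmarked input, where the path from a leaf outside $J$ first meets a marked edge. In the same way we get $C_n=\{[n]\}$ for all $n$, and then $\tau_J=0$.
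\end{proof}

\begin{theorem}\label{thm:split}
Let $\calc$ be complete for $R$. Each of the maps $\omega\mapsto\omega_\emptyset$ and $\omega\mapsto\omega_{[\ell]}$, for $\omega\in V(\ell)$, extends uniquely to a morphism of operads $\calp\to\ssp(\calp)$.
\end{theorem}

\begin{proof}
Both maps are equivariant, so they extend uniquely to $\calt(V)$. They send a relation $r$ of arity $n$ to $r_\emptyset=\sum_{J\neq\emptyset}r_J$ and to $r_{[n]}$, respectively. Each $r_J$ with $J\neq\emptyset$ is either zero or a defining relation of $\ssp(\calp)$.
\end{proof}

\subsection{Functoriality}

Let $\gamma_\calp$ be the first morphism in Theorem~\ref{thm:split}. The following consequence of Eq.~\eqref{eq:dblt} is not needed in Section~\ref{sec:rb}.

\begin{coro}
Let $\calc$ be $\cala$ or $\calb$. A morphism of operads $\eta:\calp\to\calq$ induces a morphism $\ssp(\eta):\ssp(\calp)\to\ssp(\calq)$ with $\ssp(\eta)\circ\gamma_\calp=\gamma_\calq\circ\eta$.
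\end{coro}

\begin{proof}
Let $D$ be a $\ssp(\calq)$-algebra. Then $\widehat D$ is a $\calq$-algebra, by completeness, Proposition~\ref{pp:sum} and Eq.~\eqref{eq:dblt}. By that equation and~\eqref{eq:F}, the element $q_J\in\ssp(\calq)$ is well defined for $q\in\calq$, and is equivariant in $(q,J)$. Send $\omega_I$ to $\eta(\omega)_I$ for $\omega\in V(\ell)$ and $I\in C_\ell$. The same rule then holds for the other nonempty $I$, where both elements vanish by Lemma~\ref{lem:comp}, and for $I=\emptyset$ by Proposition~\ref{pp:sum}. So the double of the resulting $\ssp(V)$-algebra is $\widehat D$ restricted along $\eta$, which is a $\calp$-algebra. By Eq.~\eqref{eq:dblt}, all $r_J$ with $r\in R$ act as zero on $D$. Thus $\ssp(\eta)$ exists by~\eqref{eq:F}, and the stated identity is the case $I=\emptyset$ of the rule.
\end{proof}

\section{Splittings from Rota-Baxter and relative Rota-Baxter operators}
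\label{sec:rb}

In this section we prove the three parts of the correspondence. As in the theorems of~\cite{PBG}, operators have weight one. The usual operators of weight zero are the case $\calc=\cala$.

\subsection{Rota-Baxter operators}

Let $P^{\otimes n,I}$ denote the tensor product of $n$ factors, equal to $\id$ in the positions $I$ and to $P$ elsewhere.

\begin{defn}
A {\bf $\calc$-Rota-Baxter operator} on a $\calp$-algebra $A$ is a linear map $P:A\to A$ with
\begin{equation}
\omega\circ P^{\otimes \ell}=P\circ\sum_{I\in C_\ell}\omega\circ P^{\otimes \ell,I},\qquad \omega\in V(\ell),\ \ell\geq 1.
\label{eq:rb}
\end{equation}
The operad $\srb(\calp)$ is obtained from $\calp$ by adding a unary generator $P$ and the relations~\eqref{eq:rb}.
\end{defn}

\begin{theorem}\label{thm:rb}
Let $\calc$ be any $\BS$-invariant configuration.
\begin{enumerate}
\item If $P$ is a $\calc$-Rota-Baxter operator on a $\calp$-algebra $A$, then the operations $\omega_I:=\omega\circ P^{\otimes \ell,I}$, for $\omega\in V(\ell)$ and $I\in C_\ell$, make $A$ a $\ssp(\calp)$-algebra.
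\item The same formula defines a morphism of operads $\ssp(\calp)\to\srb(\calp)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $D=E=A$ and $(f,g)=(P,\id)$. This pair transports $(\omega,I)$ for $I\in C_\ell$ by the definition of $\omega_I$, and for $I=\emptyset$ by Eq.~\eqref{eq:rb}. By Lemma~\ref{lem:tr}(b), we have $t_J=t\circ P^{\otimes n,J}$ on $A$ for all $t\in\calt(V)(n)$ and $J\in C_n$. For $t\in R$ the right side is zero. This proves (a), and (b) follows by~\eqref{eq:F} applied to $\srb(\calp)$.
\end{proof}

\subsection{Relative Rota-Baxter operators}

\begin{defn}\label{de:mod}
Let $A$ be a $\calp$-algebra.
\begin{enumerate}
\item A {\bf $\calc$-module} over $A$ is a vector space $U$, together with a $\calp$-algebra structure on $A\oplus U$ that extends the one on $A$ and has the following property. If the arguments of $\omega\in V(\ell)$ lie in $U$ at a nonempty set $I$ of positions and in $A$ elsewhere, then the value lies in $U$, and it is zero unless $I\in C_\ell$.
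\item Let $\alpha:U\to A$ be linear. For $u\in U^\ell$, let $u^I$ have the entries $u_i$ for $i\in I$ and $\alpha(u_i)$ for $i\notin I$. Then $\alpha$ is a {\bf relative $\calc$-Rota-Baxter operator} if
\begin{equation}
\omega\big(\alpha(u_1),\dots,\alpha(u_\ell)\big)=\alpha\Big(\sum_{I\in C_\ell}\omega(u^I)\Big),\qquad \omega\in V(\ell),\ u\in U^\ell,\ \ell\geq 1.
\label{eq:rel}
\end{equation}
The operations {\bf induced} on $U$ by $\alpha$ are $\omega_I(u):=\omega(u^I)$ for $I\in C_\ell$.
\end{enumerate}
\end{defn}

This is~\cite[Definition~5.7]{PBG}. The values in (a) are the action maps $l^\omega_I$ used there, and the formula given there for the operations on $A\oplus U$ is their multilinear expansion.

\begin{theorem}\label{thm:rel}
Let $\calc$ be any $\BS$-invariant configuration, let $\alpha:U\to A$ be a relative $\calc$-Rota-Baxter operator, and give $U$ the induced operations. Then $r_J$ vanishes on $U$ for all $r\in R$ and all $J$. In particular, $U$ is a $\ssp(\calp)$-algebra and $U_\star$ is a $\calp$-algebra. Moreover, $\alpha:U_\star\to A$ is a homomorphism.
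\end{theorem}

\begin{proof}
Take $D=U$, $E=A\oplus U$ and $f=\alpha$, and let $g$ be the inclusion of $U$. This pair transports $(\omega,I)$ for $I\in C_\ell$ by definition, for the other nonempty $I$ because both sides of Eq.~\eqref{eq:tr} are zero, and for $I=\emptyset$ by Eq.~\eqref{eq:rel}. Since $E$ is a $\calp$-algebra, Lemma~\ref{lem:tr}(a) gives $r_J(u)=r(u^J)=0$ for all $J\neq\emptyset$. Proposition~\ref{pp:sum} then gives $r_\emptyset(u)=0$. The last assertion is Eq.~\eqref{eq:rel}.
\end{proof}

In~\cite{PBG} the assertions on $U_\star$ are made for $\cala$ and $\calb$ only. The converse also has a form that holds for all configurations.

\begin{theorem}\label{thm:conv}
Let $\calc$ be any $\BS$-invariant configuration and let $D$ be a $\ssp(\calp)$-algebra. The following conditions are equivalent.
\begin{enumerate}
\item For all $r\in R$ and all nonempty $J$, the operation $r_J$ vanishes on $D$.
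\item The algebra $D_\star$ is a $\calp$-algebra, the actions $l^\omega_I:=\omega_I$ make $D$ a $\calc$-module over it, and $\id:D\to D_\star$ is a relative $\calc$-Rota-Baxter operator that induces the given operations.
\item The operations of $D$ are induced by some relative $\calc$-Rota-Baxter operator.
\end{enumerate}
They hold for every $D$ if $\calc$ is complete for $R$. In particular, they hold for every algebra over the arity-splitting or the power-splitting of any operad.
\end{theorem}

\begin{proof}
Assume (a). By Proposition~\ref{pp:sum}, $r_\emptyset$ also vanishes on $D$. By Eq.~\eqref{eq:dblt} and multilinearity, $\widehat D=D_\star\oplus D'$ is therefore a $\calp$-algebra. By Eq.~\eqref{eq:dbl}, $D_\star$ is a subalgebra and $D'$ is a $\calc$-module over it with the actions $\omega_I$. The map $a'\mapsto a$ induces the operations $\omega_I$, and for this map Eq.~\eqref{eq:rel} is the definition of $\omega_\emptyset$. This proves (b).

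Clearly (b) implies (c), and (c) implies (a) by Theorem~\ref{thm:rel}. Completeness implies (a) by definition, and Lemma~\ref{lem:comp} gives the last sentence.
\end{proof}

We close with three remarks, none of which is used above.

\begin{remark}
Some hypothesis on $\calc$ is needed for the splitting property and for the converse. Let $\calp$ be the associative operad, and let $C_n$ consist of the nonempty sets with at most two elements. Any product $\cdot$, together with ${\prec}={\succ}=0$, gives a $\ssp(\calp)$-algebra, since for $J\in C_3$ each binary tree has a vertex with exactly one marked input. The sum of the three operations need not be associative.

The hypothesis of~\cite[Theorem~5.12]{PBG} is worded as ``index $1$ or $\infty$'', and the sentence before that theorem shows that $\cala$ and $\calb$ are meant. Lemma~\ref{lem:comp} covers all configurations of these indices with no empty $C_n$. Empty terms cannot be allowed: if $C_2=A_2$ and $C_n=\emptyset$ for $n\geq3$, then the splitting of the associative operad has no relations.
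\end{remark}

\begin{remark}\label{rk:lift}
In the arXiv version of~\cite{PBG}, the relative case is reduced to the ordinary one by Lemma~5.10. That lemma asserts that $\alpha'(a,u)=(\alpha(u),0)$ is a $\calc$-Rota-Baxter operator on $A\oplus U$, and for $\calc=\calb$ it needs a correction. Take $A=U=\bfk$ with the associative product $(a,u)(b,v)=(ab,av+ub+uv)$, and $\alpha=-\id$. Then Eq.~\eqref{eq:rel} holds. But on the arguments $(1,0)$ and $(0,1)$, the two sides of Eq.~\eqref{eq:rb} for $\alpha'$ are $(0,0)$ and $(-1,0)$. The operator used on the double in~\cite{GK1} has the additional term $-a$. The proof of Theorem~\ref{thm:rel} needs no lift.
\end{remark}

\begin{remark}
The symmetric groups enter only through equivariance and through Lemma~\ref{lem:comp}(b). So the proofs apply unchanged to nonsymmetric operads, and there $\calc$ need not be invariant except in that part of the lemma.
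\end{remark}

\end{document}
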